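# The Exact Complexity of Deciding Boundedness of Monadic Disjunctive Sirups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A monadic disjunctive sirup is a Boolean conjunctive query $q$ mediated by the rule $T(x)\lor F(x)\leftarrow A(x)$. We prove that deciding boundedness (FO-rewritability) of such queries is ExpSpace-complete. The best previous upper bound was 2NExpTime, and the exact complexity was left open by Kikot, Kurucz, Podolskii and Zakharyaschev (PODS 2021). If $q$ has a single solitary $F$-node, the problem is PSpace-complete, and so is boundedness of the associated datalog sirups. The latter result refutes the 2ExpTime-hardness theorem of that paper, and we locate the faulty step in its proof. We also show that every disjunctive sirup is either FO-rewritable or L-hard.

## 1 Introduction

A recursive query is *bounded*, or *FO-rewritable*, if some first-order formula gives the same answers over all finite data instances. For monadic recursion this property is decidable, but at a high cost:

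- boundedness of monadic datalog programs is 2ExpTime-complete [1, 6];
- FO-rewritability of monadic disjunctive datalog queries is 2NExpTime-complete [3, 9].

To isolate the sources of this complexity, Gerasimova et al. [10, 11] introduced *monadic disjunctive sirups*, or *d-sirups*. These are the programs
$$\Delta_q:\qquad T(x)\lor F(x)\leftarrow A(x),\qquad \mathbf G\leftarrow q,$$
where $\mathbf G$ is a nullary goal and $q$ is a conjunctive query (CQ) with unary predicates $T,F$ and any binary predicates. The data may contain $A$, $T$ and $F$. The answer is 'yes' iff $q$ holds however the $A$-nodes are labelled with $T$ or $F$.

**Example 1.** Let $q=\{T(x),R(x,y),F(y)\}$. A directed $R$-cycle of at least two $A$-nodes has exactly two labellings that avoid $q$: all $T$ and all $F$. Gluing such cycles together transmits a truth value over any distance, so $\Delta_q$ is not FO-rewritable. We shall see that instances with exactly two, opposite, labellings are the only obstacle to FO-rewritability.

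A node of $q$ is *solitary* if it has exactly one of the labels $T,F$, and a *twin* if it has both. A *1-CQ* has exactly one solitary $F$-node $f$. If its solitary $T$-nodes are $t_1,\dots,t_k$, it gives rise to the datalog program with a single recursive rule (*sirup*)
$$\Sigma_q:\qquad P(x)\leftarrow T(x),\qquad P(f)\leftarrow A(f),q^-,P(t_1),\dots,P(t_k).$$
Here $P$ is the goal, and $q^-$ is $q$ without $F(f)$ and the $T(t_i)$.

The main theorem of Kikot, Kurucz, Podolskii and Zakharyaschev [12, Theorem 3] states that boundedness is 2ExpTime-hard for both $\Sigma_q$ and $\Delta_q$. They ask for the exact complexity for d-sirups, and they prove an FO/L-hardness dichotomy for ditree-shaped 1-CQs. Our results are as follows.

- Deciding FO-rewritability of d-sirups is **ExpSpace-complete** (Theorem 2).
- Every d-sirup, whatever the shape of $q$, is FO-rewritable or L-hard (Corollary 6).
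- For 1-CQs, deciding boundedness of $\Delta_q$ or of $\Sigma_q$ is **PSpace-complete** (Theorem 12).

These results correct [12, Theorem 3]. Since PSpace $\neq$ 2ExpTime, its statement about $\Sigma_q$ is false. Its statement about d-sirups holds only if ExpSpace $=$ 2ExpTime. Sec. 4.1 identifies the error. Sec. 4.2 shows that 2ExpTime-hardness does hold for sirups with arbitrarily many initialisation rules.

## 2 Preliminaries

We treat CQs and data instances as finite digraphs with labelled nodes and edges, ignoring binary predicates that do not occur in $q$. Distances, balls and connectedness refer to the underlying undirected graph. A *marker* $M(x)$ abbreviates a loop $M(x,x)$. The number $n\ge2$ bounds the numbers of nodes and atoms in $q$. A *match* is a homomorphism from $q$. It goes *through* the nodes in its image.

An $A$-node of an instance is *free* if it has neither of the labels $T,F$. To *fix* it is to add one of them. A *colouring* $\alpha$ assigns $T$ or $F$ to every free node, and $\bar\alpha$ denotes the opposite colouring. A colouring is a *solution* if the coloured instance has no match. Thus the answer to $\Delta_q$ is 'yes' iff there is no solution. Solutions pull back along homomorphisms: give each free node a colour of its image.

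A solution is *blocked at* a free node $x$ if flipping the colour of $x$ creates a match. Such a match sends a solitary node of the new colour to $x$. A *switch* is an instance with at least two free nodes and exactly two solutions, which are opposite to each other. Both solutions of a switch are blocked at every free node.

**Lemma 1.** *If an instance has solutions $\alpha\ne\beta$ such that $\alpha$ is blocked at every node where they differ, then $q$ has a switch.*

*Proof.* Among the nodes where they differ, choose a minimal non-empty set $W$ whose flipping in $\alpha$ gives a solution. Then $|W|\ge2$. Fixing all other free nodes according to $\alpha$ gives a switch. ∎

We use two simple reductions.

**(conn)** Delete, one at a time, the components of $q$ that map homomorphically into another component, and let $q_1,\dots,q_k$ remain. The answer to $\Delta_q$ is 'yes' iff it is 'yes' for every $\Delta_{q_i}$. Conversely, the answer to $\Delta_{q_i}$ over $\mathcal D$ is the answer to $\Delta_q$ over the disjoint union of $\mathcal D$ and the $q_j$ with $j\ne i$. So $\Delta_q$ is FO-rewritable iff all $\Delta_{q_i}$ are, and it is L-hard if one of them is. The $q_i$ are computable in polynomial space. Hence *we assume that $q$ is connected*.

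**(dag)** Replacing each atom $R(x,y)$ by $R'(e,x),R''(e,y)$, with a fresh $e$, makes $q$ a dag. This does not affect the existence of a switch. In one direction, apply the same replacement to the switch. In the other, define $R(x,y)$ by $\exists e\,(R'(e,x)\land R''(e,y))$.

## 3 Deciding FO-rewritability of d-sirups

Our main result is the following.

**Theorem 2.** *Deciding FO-rewritability of d-sirups is ExpSpace-complete. The lower bound holds for dag-shaped CQs.*

### 3.1 Related results

The 2NExpTime upper bound of [9] goes through constraint satisfaction problems (CSPs) with templates of doubly exponential size. FO-definable CSPs were characterised by Larose, Loten and Tardif [13], and related to connectedness of solution spaces by Briceño et al. [4]. The FO/L-hardness dichotomy for finite templates is due to Larose and Tesson [14]; see [7] for infinite templates. Proposition 3 is an analogue of these results, and its passage from bounded diameter to a rewriting follows [13, Lemma 2.4]. The step that lowers the complexity is Lemma 7.

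In the lower bound, addresses are compared by a variant of the device of Björklund, Martens and Schwentick [2]. The use of twins to absorb the unused parts of a query comes from [12].

### 3.2 Proof idea

Non-rewritability is witnessed by instances in which the colour of one node constrains the colour of a distant node. In a minimal such instance, every free node carries the whole signal. Two copies can therefore be glued at *any* free node to give another such instance.

If $\Delta_q$ is FO-rewritable, there is a longest such instance, and gluing cannot lengthen it. So all its free nodes lie on shortest paths between its two ends. This makes it narrow enough for pumping to bound its length by a single exponential.

For the lower bound, we design clauses under which every switch contains a finite binary tree encoding an alternating computation. We then merge the clauses into one CQ.

### 3.3 A criterion of FO-rewritability

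A *blocking tree of depth $d$* is an instance with solutions $\alpha$ and $\bar\alpha$ that is grown as follows. Start with a free node of depth 0, the *root*. To each free node $x$ of depth $i<d$, attach a *segment*. This is a connected instance with at most $n$ nodes, all fresh except $x$, inside which flipping $x$ in $\alpha$ creates a match. The fresh free nodes of the segment get depth $i+1$. There is at least one of them, as otherwise $\bar\alpha$ would have the same match.

**Proposition 3.** *The following are equivalent for a connected $q$:*

- (a) *$\Delta_q$ is FO-rewritable;*
- (b) *$q$ has no switch;*
- (c) *the depth of blocking trees is bounded;*
- (d) *$\Delta_q$ is rewritable into a union of CQs.*

*If these conditions fail, evaluating $\Delta_q$ is L-hard under FO-reductions.*

The proof needs two lemmas. An instance is *tree-like* if each of its blocks (maximal 2-connected subgraphs) has at most $n$ nodes. A *link* is a connected tree-like instance with distinct free nodes $a,b$ and colours $X,Y$ such that:

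- some solution colours $a$ by $X$ (an *$a$-solution*);
- some solution colours $b$ by $Y$ (a *$b$-solution*);
- no solution does both.

Its *length* is $\mathrm{dist}(a,b)$. It is *tight* if it has a unique $a$-solution $\alpha$ and its unique $b$-solution is $\bar\alpha$. In that case, $\alpha$ is blocked at every free node other than $a$.

**Lemma 4.** (i) *Every link can be made tight by fixing some nodes.*

(ii) *If $q$ has no switch, every blocking tree of depth $d\ge1$ can be made a link of length at least $d$ by fixing some nodes.*

*Proof.* (i) If an $a$-solution and a $b$-solution agree on a free node, that node is neither $a$ nor $b$, and fixing it to the common colour leaves a link. Repeat until every $a$-solution is opposite to every $b$-solution.

(ii) Let $b$ be the root. By Lemma 1, every solution other than $\alpha$ differs from $\alpha$ at a node of depth $d$. So there is a minimal set $Z$ of free nodes of depth $d$ such that every solution agreeing with $\alpha$ on $Z$ also agrees with it on $b$. As $\bar\alpha$ is a solution, $Z\ne\emptyset$. Pick $a\in Z$ and fix $Z\setminus\{a\}$ according to $\alpha$. By minimality of $Z$, the result is a link with $X=\alpha(a)$ and $Y=\bar\alpha(b)$. ∎

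**Lemma 5.** *Suppose $q$ has no switch. Let $\mathcal D$ be a tree-like instance with solutions $\alpha,\bar\alpha$ and with free nodes $a,b$ in one component. Suppose $\alpha$ is blocked at all free nodes other than $a$, and every ball of radius $2n$ has at most $s$ nodes. Then $\mathrm{dist}(a,b)\le 2^{O(ns^2)}$.*

*Proof.* For a node $c\notin\{a,b\}$ separating $a$ from $b$, let $R_c$ be the component of $b$ in $\mathcal D-c$.

There is a free node within distance $n$ of $c$. Otherwise, colour $R_c$ by $\bar\alpha$ and the rest by $\alpha$. A match through $c$ meets no free node, and any other match lies entirely inside or entirely outside $R_c$. So this colouring is a solution. It differs from $\alpha$ at $b$ but not at $a$, and Lemma 1 gives a switch.

The *type* of $c$ is the isomorphism type of its ball of radius $2n$, with $c$, the colouring $\alpha$ and membership in $R_c$ recorded. There are $2^{O(ns^2)}$ types. On a shortest path from $a$ to $b$, any $n$ consecutive inner nodes include a separating one. So, if the bound fails, there are separating nodes $c$ and $c'\in R_c$ of the same type with $\mathrm{dist}(a,c)>2n$ and $\mathrm{dist}(c,c')>4n+1$.

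Let $\mathcal E$ be the subinstance induced by $(R_c\cup\{c\})\setminus R_{c'}$, with $c$ and $c'$ identified. The ball of radius $2n$ around the merged node is isomorphic to that around $c$ in $\mathcal D$. Balls of radius $n$ that avoid the merged node are unchanged. Hence every coloured ball of radius $n$ in $\mathcal E$ is isomorphic to one in $\mathcal D$ whose centre is not $a$.

It follows that $\alpha$ and $\bar\alpha$ are solutions of $\mathcal E$ and that $\alpha$ is blocked at all its free nodes. There is a free node near the merged node, so Lemma 1 gives a switch, a contradiction. ∎

*Proof of Proposition 3.* (a) ⇒ (b), and L-hardness. Take a switch with solutions $\alpha,\bar\alpha$ and distinct free nodes $x,y$. Given an undirected graph with distinct vertices $s,t$, take a copy of the switch for each vertex and each edge. In the copy for an edge $uv$, identify $x$ with the $x$ of the copy for $u$, and $y$ with the $y$ of the copy for $v$. Fix $x$ to $\alpha(x)$ in the copy for $s$, and to $\bar\alpha(x)$ in the copy for $t$.

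A solution must use the same one of $\alpha,\bar\alpha$ on all copies in a component. Conversely, any such choice avoids $q$, because each component maps to the switch. So the answer is 'yes' iff $s$ and $t$ are connected. This is an FO-reduction from undirected reachability, which is L-hard and not in $\mathrm{AC}^0$.

(b) ⇒ (c). By Lemma 4, a blocking tree of depth $d$ gives a tight link of length at least $d$. Each node lies in at most two segments, so the size of balls of radius $2n$ is bounded in terms of $n$. Lemma 5 now bounds $d$.

(c) ⇒ (d). Suppose there is no blocking tree of depth $d$, and put $r=(d+1)n$. Call an instance *critical* if it has no solution but all its proper induced subinstances have one. We first show that a critical $\mathcal D$ has diameter at most $r$.

Suppose $\mathrm{dist}(u,v)>r$. Choose solutions $\alpha$ of $\mathcal D-v$ and $\beta$ of $\mathcal D-u$ for which the set $W$ of common nodes where they differ is as small as possible. Then $\alpha$ is blocked at every node of $W$.

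Some $x_0\in W$ is within distance $n$ of $v$. Otherwise, extend $\alpha$ to $\mathcal D$, colouring $v$ as $\beta$ does if $v$ is free. The resulting match must go through $v$, so it avoids $u$ and $W$, and is also a match under $\beta$.

For each $x\in W$, choose a match created by flipping $x$ in $\alpha$. Let $\mathfrak s_x$ be the subinstance induced by its image, with the free nodes outside $W$ fixed according to $\alpha$. Grow a tree to depth $d$ from $x_0$, attaching a copy of $\mathfrak s_x$ to each copy of $x\in W$. Only nodes within distance $r$ of $v$ are copied, so $u$ is not. Coloured by $\alpha$, the tree maps to $\mathcal D-v$ coloured by $\alpha$. Coloured oppositely, it maps to $\mathcal D-u$ coloured by $\beta$. So it is a blocking tree of depth $d$, a contradiction.

We now use sparse incomparability [8, Theorem 5]: if finite relational structures satisfy $\mathbb X\not\to\mathbb B$, then there are finite $\mathbb Y$ of arbitrarily large girth with $\mathbb Y\to\mathbb X$ and $\mathbb Y\not\to\mathbb B$. Girth and trees here refer to the incidence multigraph.

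Consider structures with predicates $A,T,F$ and a relation $Q$ that has one argument for each node of $q$. Let $\mathbb Y^*$ be the instance obtained from $\mathbb Y$ by replacing each $Q$-tuple with the binary atoms of $q$ on that tuple. Let $\mathbb B$ have the subsets of $\{T,F\}$ as elements. Each element carries its members as labels, and the non-empty ones also carry $A$. The $Q$-tuples of $\mathbb B$ are those that falsify some unary atom of $q$. If $\mathbb Y^*$ has a solution, then $\mathbb Y\to\mathbb B$.

Let $\mathcal D$ be any instance without a solution. Let $\mathbb X$ have the nodes and node labels of $\mathcal D$, with $Q$ listing the homomorphisms from the binary part of $q$ to $\mathcal D$. Then $\mathbb X\not\to\mathbb B$. Take $\mathbb Y$ as above, of girth greater than $2r+4$.

The instance $\mathbb Y^*$ maps to $\mathcal D$ and has a critical subinstance. The nodes of this subinstance and the tuples meeting them form a tree $\mathbb T\subseteq\mathbb Y$ of radius at most $r+1$, and $\mathbb T^*$ has no solution. There are finitely many trees of this radius up to homomorphic equivalence [13, Lemma 2.3]. The corresponding instances $\mathbb T^*$ without solutions, read as CQs, therefore form a rewriting.

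(d) ⇒ (a) is trivial. ∎

Together with **(conn)**, this gives the dichotomy.

**Corollary 6.** *Every d-sirup is either FO-rewritable or L-hard to evaluate.*

### 3.4 The upper bound

**Lemma 7.** *There is $N=2^{O(n^7)}$, depending only on $n$, such that $\Delta_q$ is FO-rewritable iff there is no blocking tree of depth $N$.*

*Proof.* (⇐) follows from Proposition 3. For (⇒), there is no switch, so by Lemma 4 it suffices to bound the length of links exponentially.

First, the lengths are bounded. Fixing $a$ to $X$ and $b$ to $Y$ in a link leaves no solution. By Proposition 3(d), some connected subinstance of bounded size then has no solution, and it must contain both $a$ and $b$.

If there are links at all, take a tight link $\mathcal D$ of maximal length $\ell$, with $a$-solution $\alpha$. Let $y\notin\{a,b\}$ be free. Glue two copies of $\mathcal D$ at $y$, and distinguish $a$ in the first copy and $b$ in the second. The result is tree-like and maps to $\mathcal D$, so $\alpha$ and $\bar\alpha$ pull back to an $a$-solution and a $b$-solution. A solution of both kinds would equal $\alpha$ on the first copy and $\bar\alpha$ on the second, which is impossible at $y$. So the result is a link, and by maximality
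$$\mathrm{dist}(a,y)+\mathrm{dist}(y,b)\le\ell .$$

Thus every free node lies on a shortest path from $a$ to $b$. All such paths cross the same blocks, entering and leaving them at the same nodes. Hence there are at most $n$ free nodes at any given distance from $a$.

Let $\mathcal D'$ be the subinstance induced by one shortest path from $a$ to $b$ together with, for each free $x\ne a$, the image of one match created by flipping $x$ in $\alpha$. A ball of radius $2n$ meets $O(n)$ nodes of the path and $O(n^2)$ of these images. So $\mathcal D'$ satisfies the assumptions of Lemma 5 with $s=O(n^3)$, and $\ell\le2^{O(n^7)}$. ∎

It remains to search for a blocking tree of depth $N$. Its segments form a tree of branching less than $n$. Any match lies within one segment and the $n$ generations of segments below it. Call this part a *window*; it has size $2^{O(n\log n)}$.

We guess the tree depth first. At each segment, we check the definition of a blocking tree on its window. Then, for each child in turn, we guess the missing generation of the child's window and recurse. The stack holds at most $N$ windows. By Savitch's theorem, FO-rewritability is decidable in ExpSpace.

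### 3.5 Encoding computations by trees

Let $\Lambda$ be a finite set of labels, each of which has a *bit*. One label is the *root label*, and some are *leaf labels*. A *$\Lambda$-tree* is a finite labelled tree in which nodes with leaf labels have no children, and all other nodes have a 0-child and a 1-child.

A *pattern* is a finite rooted tree in which every node $v$ has a set $K_v\subseteq\Lambda$, some edges have a direction 0 or 1, and some pairs of nodes are *tied*. It *occurs* in a labelled tree if there is a map that preserves edges and prescribed directions, sends each $v$ to a node with a label in $K_v$, and sends tied nodes to nodes with equal bits. Given a set of patterns, a tree is *good* if none of them occurs in it.

**Lemma 8.** *Given $\Lambda$ and a set of patterns, it is ExpSpace-hard to decide whether there is a good $\Lambda$-tree with the root label at its root. This holds even if*

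**(fin)** *no infinite path, with labels on its nodes and directions on its edges, is good.*

*Proof.* ExpSpace equals alternating exponential time [5]. Given an alternating machine and an input, we may assume the following for a polynomial $m$. Configurations are words of length $2^m$ with end markers. The machine halts within $2^m-1$ rounds, and halting configurations repeat. In a round, a bit $e$ is chosen existentially and then a bit $u$ universally. Each inner symbol of the next configuration is a function of $e$, $u$ and the three symbols around its position. The input is accepted iff the bits $e$ can be chosen so that the resulting binary tree of configurations has no rejecting state.

We represent a configuration by a *stage*. It starts with $m$ *counter nodes* and a *main node*, joined into a path by 0-edges.

- The label of a counter node gives its position and a binary digit. Its 1-child is a dummy leaf.
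- The 0-child of the main node is the top of a *tape*, a complete binary tree of depth $m$. The label of a tape node gives its level, and its bit is the direction of the incoming edge. Labels of level $m$ are leaf labels and also contain a symbol.
- The 1-child of the main node is a dummy leaf or a *fork*. A fork is labelled with $e$, and its $u$-child starts the next stage.

A node with the root label has the first stage below its 0-edge and a dummy leaf as its 1-child. The patterns describe the following defects.

**(p1)** A parent, a direction and a child do not fit this layout.

**(p2)** The first counter is not 0, or a counter is not the successor of the previous one, or a stage has a fork although its counter is $2^m-1$, or has none although it is not. A digit is wrongly updated iff it stays although all lower digits are 1, or changes although some lower digit is 0. So polynomially many paths suffice.

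**(p3)** The first tape is not initial, an end marker is missing, or a rejecting state appears. The initially blank addresses form an interval, which is covered by $O(m)$ prefixes.

**(p4)** An inner symbol is wrongly updated. Its address is $w10^k$ or $w01^k$ with $k\ge1$. In either case, the two neighbouring addresses consist of $w$ and an ending determined by $k$. The pattern starts at a main node, follows $|w|$ tape edges of unspecified direction, and branches to these three leaves. It also passes through the fork to a leaf of the next tape. The two paths to the updated position are tied level by level.

There are polynomially many patterns, and the good trees with the root label at the root encode exactly the accepting computations. An infinite path avoiding (p1) passes through infinitely many stages, so it contains (p2). ∎

### 3.6 Query design

#### 3.6.1 From many CQs to one

Let $\mathcal U$ be a finite set of connected twin-free CQs. Solutions and switches for $\mathcal U$ are defined using matches of any of its members, and Lemma 1 still holds.

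A *weak switch* for $\mathcal U$ is a twin-free instance with at least one free node and with colourings $\alpha,\bar\alpha$ such that, under each of them,

- **(w1)** no match goes through a free node;
- **(w2)** flipping any free node creates a match through it.

**Lemma 9.** *From $\mathcal U$ one can construct in polynomial time a connected CQ $q$ such that*

- (i) *if $\mathcal U$ has a switch, then so does $q$;*
- (ii) *if $q$ has a switch, then $\mathcal U$ has a weak switch.*

*Proof.* List as $(p_1,u_1),\dots,(p_k,u_k)$ all pairs consisting of a member of $\mathcal U$ and one of its nodes. Take fresh binary predicates $H,E_1,\dots,E_k$ and a fresh marker $Z$.

The gadget $\Omega(t)$ has nodes $t,\tau_1,\dots,\tau_k$ and two twins $\omega_0,\omega_1$. All binary predicates of $\mathcal U$ and all $E_j$ hold on all four pairs over $\{\omega_0,\omega_1\}$. Its other atoms are $Z(\omega_0)$, $H(\omega_1,\omega_1)$ and
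$$H(\tau_j,t),\qquad E_j(\tau_j,t),\qquad E_i(\tau_j,\omega_0),\ E_i(\tau_j,\omega_1)\quad(i\ne j).$$
We say that $\Omega$ *holds at* $x$ if it has a homomorphism sending $t$ to $x$.

Obtain $p_j^+$ from $p_j$ by attaching a fresh copy of $\Omega(t)$ to each $T$-node $t$ and marking each $F$-node with $Z$. Let $q$ be the disjoint union of the $p_j^+$, extended with fresh nodes $g,z$ and the atoms $H(g,z)$, $Z(z)$ and all $E_j(g,u_j)$.

Every $p_i^+$ maps into $\{\omega_0,\omega_1\}$: send the $Z$-nodes to $\omega_0$ and all other nodes to $\omega_1$. Sending $g$ to $\tau_j$ and $z$ to $x$ therefore shows:

**(ext)** a match of $p_j^+$ extends to a match of $q$ if it sends $u_j$ to a node $x$ at which $Z$ and $\Omega$ hold.

(i) Add $Z$ and a copy of $\Omega$ at every node of a switch for $\mathcal U$. By (ext), each match of a $p_j$ in the original instance gives a match of $q$. Conversely, a match of $q$ sends $g$ to a node with an $H$-edge to a $Z$-node, and so to some $\tau_j$. It then sends $u_j$, and hence all of $p_j$, into the original instance. So the solutions are unchanged.

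(ii) Take a switch for $q$. Flipping a free node $x$ in either solution creates a match that sends to $x$ a solitary node of the new colour. That node belongs to some $p_j^+$. Using both solutions, we see that $Z$ and $\Omega$ hold at $x$.

Now simultaneously erase $A$ from the non-free nodes, $T$ from the nodes where $\Omega$ fails, and $F$ from the nodes where $Z$ fails. Under any colouring, the matches of $p_j$ in the new instance are exactly the restrictions of the matches of $p_j^+$ in the old one. This gives (w2). It also gives (w1), by (ext) and because every node of every member is some $u_j$.

Finally, replace each twin by a $T$-copy and an $F$-copy, both inheriting all its edges. As $\mathcal U$ is twin-free, this preserves (w1) and (w2). ∎

#### 3.6.2 The set $\mathcal U$

Take $\Lambda$ and patterns satisfying (fin). We use binary predicates $S,S_0,S_1,B$, a marker $U$, and a marker $M_K$ for each $K\subseteq\Lambda$ that is a singleton or one of the $K_v$. For a label $\lambda$, let $\lambda(b)$ be the conjunction of all $M_K(b)$ with $\lambda\in K$ and of

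- $B(b,b)$, if the bit of $\lambda$ is 0;
- $\exists b^+\,(S(b,b^+)\land B(b,b^+))$, if it is 1.

A node is *upper* if it satisfies $U$, and *lower* if it satisfies some $\lambda$. Let $a$ be upper and $b$ lower. Then $(a,b)$ is a *cell* if $S(a,b)$, and $a$ is an *$i$-successor* of $b$ if $S(b,a)$ and $S_i(b,a)$.

For a labelled tree $\mathcal T$, the structure $\mathcal D_{\mathcal T}$ has one cell $(a_v,b_v)$ for each node $v$, with $\lambda(b_v)$ for the label $\lambda$ of $v$ (using a fresh $b^+$). If $v'$ is an $i$-child of $v$, then $a_{v'}$ is an $i$-successor of $b_v$.

For a pattern $\pi$, the CQ $e_\pi$ consists of the following atoms.

- For each node $v$: $U(a_v)$, $S(a_v,b_v)$ and $M_{K_v}(b_v)$.
- For each edge $vv'$: $S(b_v,a_{v'})$, and also $S_i(b_v,a_{v'})$ if the edge has direction $i$.
- For each tied pair $v,v'$ of depths $k,k'$: $B(b_v,x)$, $B(b_{v'},x')$, and $S$-paths of lengths $2k+1$ and $2k'+1$ from $z$ to $x$ and $x'$. The nodes $x,x',z$ and the inner nodes of the paths are fresh.

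The CQ $e_\pi$ maps to $\mathcal D_{\mathcal T}$ iff $\pi$ occurs in $\mathcal T$. Only the ties need checking. Given an occurrence, send $z$ to the upper node of its top cell if both bits are 0, and to the lower node if both are 1. Conversely, each $S$-edge of $\mathcal D_{\mathcal T}$ increases the depth by one, and each $B$-edge increases it by the bit. So the two paths from $z$ force the bits to be equal.

The *error CQs* are the $e_\pi$ and the one-node CQs with two distinct markers from among $U$ and the $M_{\{\lambda\}}$. They contain neither $T$ nor $F$.

Next, read $T$ as true and $F$ as false. In the following *clauses*, $(a,b)$ and $(a_i,b_i)$ are cells, and $a_i$ is an $i$-successor of $b$. A clause applies whenever its listed nodes exist, are related in this way, and each carry $T$ or $F$.

| Name | Clause | Nodes |
|---|---|---|
| **(c1)** | $a\to b\lor a_i$ | $a,b,a_i$ |
| **(c2)** | $a\to a_0\lor a_1$ | $a,b,a_0,a_1$ |
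| **(c3)** | $b\to b_i\lor a_{1-i}$ | $b,a_0,a_1,b_i$ |
| **(c4)** | $b\to b_0\lor b_1$ | $b,a_0,a_1,b_0,b_1$ |
| **(root)** | $a\lor b$ | $a,b$, where $b$ has the root label |
| **(leaf)** | $\neg a\lor\neg b$ | $a,b$, where $b$ has a leaf label |

The set $\mathcal U$ consists of the error CQs and one CQ for each clause, each choice of $i$ and of labels, and each falsifying assignment to the listed nodes. It has polynomial size, and its members are connected and twin-free.

#### 3.6.3 Correctness

**Lemma 10.** *If there is a good $\Lambda$-tree with the root label at its root, then $\mathcal U$ has a switch. If $\mathcal U$ has a weak switch, then there is such a tree.*

*Proof.* Given such a tree $\mathcal T$, label all $a_v$ and $b_v$ in $\mathcal D_{\mathcal T}$ with $A$. Let $\alpha$ make the upper nodes true and the lower nodes false. No error CQ matches, and both $\alpha$ and $\bar\alpha$ satisfy all clauses. Flipping $a_v$ in $\alpha$ violates (root), or (c1) at the parent of $v$. Flipping $b_v$ violates (c4) or (leaf). Lemma 1 gives a switch.

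Now take a weak switch, and let $\gamma$ range over its two colourings. By (w1), every clause whose listed nodes include a free node holds under $\gamma$. All clauses used below are of this kind. Also by (w1), a free node has at most one label from $\Lambda$ and is not both upper and lower.

Error CQs do not depend on colours. So (w2) gives two clauses for each free node $x$.

- Its *down-clause* is violated by flipping $x$ in the colouring where $x$ is false. It contains $x$ negatively, and its positive nodes are false in that colouring.
- Its *up-clause* is violated by flipping $x$ in the colouring where $x$ is true. It contains $x$ positively.

For free nodes, write $x\succ y$ if $x$ is the premise and $y$ a positive node in an instance of (c1)–(c4).

**Claim 10.1.** *The relation $\succ$ is acyclic.*

A $\succ$-step follows one or two edges, each of them a cell or a successor edge. Hence a cycle gives an infinite labelled path $\mathcal T$ and a homomorphism from $\mathcal D_{\mathcal T}$ under which every cell contains a free node. By (fin), some $e_\pi$ then has a match through a free node, contrary to (w1).

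Call an upper node $a$ *saturated* under $\gamma$ if it is true and no cell $(a,b)$ has $b$ false. Call a free node *bad* under $\gamma$ if it is saturated, or is the lower node of a cell whose two nodes are true.

**Claim 10.2.** *There are no bad nodes.*

We start with an observation.

**(sat)** Let $(a,b)$ be a cell with both nodes true under $\gamma$, and let $a_0,a_1$ be coloured 0- and 1-successors of $b$. Suppose that $b$ is free, or that $a$ is free and $a_0,a_1$ are false under $\bar\gamma$. Then $a_0$ or $a_1$ is saturated.

Indeed, some $a_j$ is true by (c2), and in the second case it is therefore free. If $a_{1-j}$ is false, then $a_j$ is saturated by (c3). If both are true, one of them is saturated by (c4).

Now let $x$ be $\succ$-minimal among the nodes that are bad under $\gamma$. The positive nodes of its down-clause are false under $\bar\gamma$. So any of them that is true under $\gamma$ is free and below $x$.

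Suppose $x$ is the lower node of a true cell $(a,x)$. By (leaf), $x$ has no leaf label, so its down-clause is (c3) or (c4). By (sat), one of the successors $a_j$ listed in that clause is saturated. Either $a_j$ or $b_j$ is a positive node of the clause. This node is true under $\gamma$, hence free and bad, contrary to minimality.

Suppose $x$ is saturated. Its down-clause is (leaf), (c1) or (c2), and it lists a cell $(x,b)$. The node $b$ is true under $\gamma$, which rules out (leaf). For (c1), $b$ is free and bad. For (c2), (sat) makes some $a_j$ free and bad. Both contradict minimality, and the claim follows.

**Claim 10.3.** *Some cell with the root label consists of two free nodes of opposite colours.*

Let $x$ be a $\succ$-maximal free node, and consider its up-clause. Its premise, if it has one, is not free, and so is true under both colourings. Its other positive node is true when $x$ is false, so it differs from $x$. That node is also false when $x$ is true. Hence the two positive nodes are free and opposite. It remains to exclude (c1)–(c4).

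- For (c1), $b$ is bad in the colouring where it is true.
- For (c2), take the colouring with $a_0$ true and $a_1$ false. Then $b$ is true by (c1), and $a_0$ is bad by (c3).
- For (c3), take the colouring with $a_{1-i}$ true and $b_i$ false. Then $a_{1-i}$ is bad by (c4).
- For (c4), take the colouring with $b_0$ true and $b_1$ false. Then $a_0$ is true by (c3), so $b_0$ is bad.

By Claim 10.2, the up-clause is (root), as required.

We can now extract the tree. Choose $\gamma$ so that the lower node of the cell from Claim 10.3 is false. Call a cell $(a,b)$ *live* if $b$ is free and, under $\gamma$, $a$ is true and $b$ is false. The cell from Claim 10.3 is live.

Let $(a,b)$ be live with a non-leaf label. The down-clause of $b$ is (c3) or (c4). By (c1), the successors $a_0,a_1$ listed in it are true under $\gamma$. So the clause is (c4), and $b_0,b_1$ are false under $\gamma$.

Under $\bar\gamma$, the node $b$ is true, so some $b_j$ is true and hence free. As $b_j$ is not bad, $a_j$ is false under $\bar\gamma$. By (c3), $b_{1-j}$ is true under $\bar\gamma$, so it is free too. Thus both $(a_0,b_0)$ and $(a_1,b_1)$ are live, and $b\succ b_0,b_1$.

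By Claim 10.1, repeating this step produces a finite $\Lambda$-tree $\mathcal T$ with the root label at its root. The structure $\mathcal D_{\mathcal T}$ maps to the weak switch, with every $b_v$ sent to a free node. By (w1), $\mathcal T$ is good. ∎

By Lemmas 9 and 10, $q$ has a switch iff the instance of Lemma 8 is positive. Proposition 3, **(dag)** and closure of ExpSpace under complement complete the proof of Theorem 2.

### 3.7 Queries mediated by Schema.org and DL-Lite ontologies

Replacing the disjunctive rule of $\Delta_q$ by the range constraint $T(y)\lor F(y)\leftarrow R(x,y)$, with a fresh $R$, does not affect FO-rewritability [12, Proposition 5]. We therefore obtain the following replacement for [12, Theorem 6], which was derived from [12, Theorem 3].

**Corollary 11.** *Deciding FO-rewritability of CQs mediated by a Schema.org or DL-Lite$_{bool}$ ontology is ExpSpace-hard.*

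## 4 Sirups and d-sirups with a 1-CQ

The clauses of Sec. 3.6 force branching by using several positive nodes. With a single solitary $F$-node, branching cannot be forced.

**Theorem 12.** *For 1-CQs $q$, deciding FO-rewritability of $\Delta_q$ and deciding boundedness of $\Sigma_q$ are both PSpace-complete.*

*Proof.* Call $q$ *marked* if, for some binary predicate $H$, the node $f$ is the only $F$-labelled node with an incoming $H$-edge. Marked CQs are focused in the sense of [12]. For focused $q$, the sirup $\Sigma_q$ is bounded iff $\Delta_q$ is FO-rewritable [12, Proposition 2]. That proposition is independent of the hardness construction in [12].

Adding a fresh marker at $f$ makes any 1-CQ marked. In $\Sigma_q$, this only replaces the single occurrence of $A$ by a conjunction of $A$ and the marker, which does not affect boundedness. So it suffices to prove the upper bound for $\Delta_q$, and the lower bound for $\Delta_q$ with a marked $q$.

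*Upper bound.* A component without a solitary $F$-node has no switch. By **(conn)**, we may therefore assume that $q$ is a connected 1-CQ.

Let $Y_1,\dots,Y_d$ be non-empty sets of solitary $T$-nodes. Their *chain* consists of $d$ copies of $q$. In copy $i$, all nodes of $Y_i$ are renamed to $x_{i-1}$, and $f$ is renamed to $x_i$. The labels of $x_0,\dots,x_d$ are replaced by $A$. The chain is *safe* if both constant colourings are solutions.

**Claim 12.1.** *$\Delta_q$ is not FO-rewritable iff there are arbitrarily long safe chains.*

A safe chain, coloured by $F$, is a blocking tree of depth $d$ with root $x_0$. This gives (⇐).

For (⇒), take a switch with solutions $\alpha,\bar\alpha$. A match under the all-$F$ colouring uses the colour of at most one free node, the image of $f$. It would therefore be a match under $\alpha$ or $\bar\alpha$. So the all-$F$ colouring is a solution, and the two solutions are the constant ones.

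Start at any free node $x_0$. Given $x_{i-1}$, flip it in the all-$F$ colouring to obtain a match $h_i$. Let $Y_i\ne\emptyset$ be the set of solitary $T$-nodes that $h_i$ sends to $x_{i-1}$. All other $T$-labelled nodes go to non-free nodes. The node $x_i=h_i(f)$ is free, since otherwise $h_i$ would be a match under the all-$T$ colouring.

Together, $h_1,\dots,h_d$ map the chain of $Y_1,\dots,Y_d$ to the switch, sending free nodes to free nodes. So this chain is safe for every $d$, which proves the claim.

A match in a chain lies within $n+1$ consecutive copies. Consider the digraph whose vertices are the sequences $(Y_1,\dots,Y_{n+1})$ with a safe chain, and whose edges are shifts by one position. Arbitrarily long safe chains exist iff this digraph has a cycle. Its vertices have polynomial size and can be recognised in polynomial space, so the test is in PSpace.

*Lower bound.* PSpace-hardness goes back to [10]; see [12, Sec. 3.1]. We include a direct proof. A *partial word* is a word over $\Gamma\cup\{\diamond\}$, where $\diamond$ matches any letter. It is PSpace-hard to decide whether there are arbitrarily long words over $\Gamma$ with no factor matching any of the given partial words $w_1,\dots,w_k$.

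To see this, take a deterministic polynomial-space machine that halts in fewer than $2^m$ steps. Consider sequences of configurations, each preceded by an $m$-bit number, with every letter tagged by its position in its numbered configuration. Polynomially many partial words forbid wrong tags, wrong increments modulo $2^m$, a non-initial configuration numbered 0, a wrong successor configuration with a non-zero number, and the rejecting state. Arbitrarily long words avoid them iff the machine accepts.

For $w_j=c_1\dots c_l$, let $p_j$ have the atoms $H(u_i,v_i)$ for $0\le i\le l$ and $R_{c_i}(u_{i-1},v_i)$ for $1\le i\le l$. Write $v^j$ for its node $v_0$. The CQ $q$ consists of disjoint copies of the $p_j$, an $F$-node $f$, $T$-nodes $t_c$ for $c\in\Gamma$, a twin $w$, and unlabelled nodes $g,g_1,\dots,g_k,\omega$. Its further atoms are:

- $H(g,f)$, $R_c(g,t_c)$, $R_\diamond(g,t_c)$ and $E_j(g,v^j)$, for all $c\in\Gamma$ and all $j$;
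- $H(g_j,f)$, $E_j(g_j,f)$ and $E_i(g_j,\omega)$, for all $j$ and $i\ne j$;
- $R_c(g_j,w)$, $R_c(\omega,\omega)$ and $H(\omega,\omega)$, for all $j$ and $c\in\Gamma\cup\{\diamond\}$.

This is a connected marked 1-CQ. In a chain, a match must send $f$ to some $x_i$ with $i\ge1$. So the all-$T$ colouring is always a solution.

Under the all-$F$ colouring, $g$ cannot go to the $g$ of copy $i$, because $x_{i-1}$ is not labelled by $T$. So $g$ goes to some $g_j$, and $v^j$ goes to $x_i$. Conversely, any homomorphism from $p_j$ sending $v^j$ to $x_i$ extends to a match. Indeed, within copy $i$, send $g$ to $g_j$, every $t_c$ to $w$, the other $p_{j'}$ to $\omega$, and the remaining nodes to themselves.

Neither $w$ nor the $t_c$ that remain labelled by $T$ have an incoming $H$-edge. Hence such a homomorphism from $p_j$ must follow the copies of $g$ through $x_i,x_{i-1},\dots$, reading letters from $Y_i,Y_{i-1},\dots$. So the chain is safe iff all words in the product $Y_dY_{d-1}\cdots Y_2$ avoid every $w_j$. As the $Y_i$ may be singletons, Claim 12.1 completes the reduction. ∎

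### 4.1 The gap in the 2ExpTime-hardness proof

In this subsection we use the notation of [12]. The 1-CQ constructed there is meant to force branching by means of gadgets of types $AT$ and $TA$ [12, Fig. 2]. To trigger an $AT$-gadget $\mathfrak g$, the proof of Claim 4.2 in [12, Appendix B] uses a map $h$ with $h(\alpha)=\tau_{\mathfrak g}$. Such a map must send $t_0$ to the twin of $\mathfrak g$.

The query also contains a $TA$-gadget $\mathfrak g'$. Its node $\tau_{\mathfrak g'}$ has a path of length 2 to $t_0$, which forces $h(\tau_{\mathfrak g'})=\tau_{\mathfrak g}$. It also has a path of length 2, beginning with an $S$-edge, to its own twin. The only such path from $\tau_{\mathfrak g}$ ends in $t_1$, which is not labelled by $F$. So $h$ is not a homomorphism. The case of a $TA$-gadget is symmetric. By Theorem 12, no other choice of 1-CQ can repair the reduction.

### 4.2 Sirups with many initialisation rules

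If 'sirup' is taken to mean any program with one recursive rule, the 2ExpTime lower bound can be recovered by letting the non-recursive rules detect errors.

**Proposition 13.** *Boundedness is 2ExpTime-complete for monadic datalog programs with one recursive rule and any number of, possibly disconnected, initialisation rules.*

*Proof.* The upper bound is from [6]. For the lower bound, apply the encoding of Lemma 8 to an alternating machine with $2^m$ tape positions and fewer than $2^{2^m}$ rounds. Such machines capture 2ExpTime [5]. Make two changes.

First, keep a $2^m$-digit counter, with its carry bits, on a second track of the tape instead of in counter nodes. Its initial value, increments and overflow are checked by patterns like (p3) and (p4). Second, allow the 0-child of a node with the root label to have the root label again.

Good $\Lambda$-trees not containing the root label now have bounded depth. A good $\Lambda$-tree containing it exists iff the machine accepts, and then there are arbitrarily deep ones.

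With the notation of Sec. 3.6.2 and a fresh marker $V$, take the recursive rule
$$P(a)\leftarrow U(a),S(a,b),V(b),P(b),\bigwedge_{i=0,1}\big(S(b,a_i),S_i(b,a_i),U(a_i),P(a_i)\big)$$
and the following initialisation rules:

- $P(b)\leftarrow\lambda(b)$, for each non-leaf label $\lambda$;
- $P(a)\leftarrow U(a),S(a,b),\lambda(b)$, for each leaf label $\lambda$;
- $P(a)\leftarrow U(a),e$, where $e$ is an error CQ or $\{U(y),V(y)\}$, and $a$ does not occur in $e$.

If some $e$ matches the data, the initialisation rules already derive all derivable facts. Otherwise, every derivation of $P$ at an upper node traces a homomorphic image of $\mathcal D_{\mathcal T}$ for a good $\Lambda$-tree $\mathcal T$. So the program is bounded if the machine rejects.

If it accepts, take $\mathcal D_{\mathcal T}$ for arbitrarily deep good $\mathcal T$, with $V$ added to the lower nodes. No $e$ matches, and deriving $P$ at the root requires every cell. So the program is unbounded. ∎

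## 5 Conclusions

FO-rewritability of d-sirups is ExpSpace-complete. It drops to PSpace-complete for 1-CQs and their datalog sirups. Both results rest on one criterion: a connected d-sirup is FO-rewritable exactly when it has no switch.

Our upper bound uses the fact that a free node has only two possible colours. We leave open whether it extends to arbitrary Schema.org or DL-Lite$_{bool}$ ontologies. We also leave open the complexity of deciding FO-rewritability for ditree-shaped CQs, and of boundedness for sirups whose initialisation rules are arbitrary but connected.
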